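\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Transversality without Hyperbolicity for Cyclic Feedback Systems, and a Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a monotone cyclic feedback system of either feedback sign, the stable and unstable sets of two distinct periodic orbits meet transversely, whether or not the orbits are hyperbolic. More generally, if the equilibria are isolated, a bounded nonperiodic orbit can fail to be transverse only when it connects equilibria. Conversely, among all strongly connected signed interaction graphs, the transversality theorems of Wang and Zhou hold exactly for the cyclic tridiagonal ones and for one tree with four vertices.
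\end{abstract}

\section{Introduction}
Many biological rhythms are produced by a chain of substances, each regulating the next, that closes up into a loop. The Goodwin oscillator and the repressilator are standard examples. Such a loop is modelled by a monotone cyclic feedback system
\begin{equation}\label{mcfs}
\dot x_i=f_i(x_i,x_{i-1}),\qquad \delta_i\frac{\partial f_i}{\partial x_{i-1}}>0,\qquad i\in\mathbb Z/n\mathbb Z,
\end{equation}
where $\delta_i=\pm1$. The feedback has the sign $\Delta=\delta_1\cdots\delta_n$. Mallet-Paret and Smith \cite{MS} proved a Poincar\'e--Bendixson theorem for these systems.

In a few classes of equations, stable and unstable manifolds are transverse for every choice of the nonlinearity. Henry \cite{He} and Angenent \cite{An} found this for scalar parabolic equations on an interval. Fusco and Oliva proved it for tridiagonal systems \cite{FO1} and for cyclic systems with positive feedback \cite{FO2}. For \eqref{mcfs} with $\Delta=-1$, Wang and Zhou \cite{WZ} proved the following statements, the first being their main theorem.
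\begin{itemize}
\item[(T1)] $W^u(\Gamma^-)\pitchfork W^s(\Gamma^+)$ for any hyperbolic periodic orbits $\Gamma^\pm$.
\item[(T2)] The same holds for a hyperbolic periodic orbit and a hyperbolic equilibrium, in either order, and for two hyperbolic equilibria of different Morse indices.
\end{itemize}
The strongest result known to us is due to Cheng and Zhou \cite{CZ}. They allow coupling in both directions around a negative loop, confine the possible exceptions to equilibria of equal odd index, and deduce a generic Morse--Smale property. Henry could allow degenerate equilibria, in a setting without periodic orbits. The cited theorems on cyclic systems, however, assume that both ends of the connection are hyperbolic.

We ask whether hyperbolicity is needed, and whether the cyclic structure is needed.

Hyperbolicity is not needed (Theorem \ref{main}). Consider a $C^1$ cyclic system of either feedback sign, coupled in one or both directions. A bounded nonperiodic orbit is transverse as soon as \emph{one} of its limit sets is a periodic orbit. Nothing is assumed about the multipliers or about the other limit set. The periodic orbit may even be replaced by any limit set with more than one point whose equilibria are isolated, such as a heteroclinic cycle. If all equilibria are hyperbolic, the nontransverse orbits are exactly the connections between equilibria of equal index.

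The cyclic structure is needed, with one exception (Theorem \ref{converse} and Corollary \ref{class}). Statements (T1) and (T2) hold for all systems with a given strongly connected signed interaction graph if and only if the graph is cyclic tridiagonal or is a sign-symmetric star with three leaves. If the graph contains a negative loop, or any loop of length at least three, then (T1) alone forces it to be cyclic tridiagonal.

Like \cite{FO2,WZ,CZ}, we work with nested cones of high rank. They supply all but one of the required directions. We obtain the last one by combining a planar trapping argument with the invariant manifold theorem of Bonatti and Crovisier \cite{BC}. For the converse, we build tangencies in small networks and insert them into the given one by singular perturbation.

Two questions are left open. For orbits outside the cases above, we show only that at most one direction is missing. We also do not determine which sign-symmetric trees satisfy (T1) alone.

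Section 2 constructs the cones and the associated splittings. Section 3 proves transversality, and Section 4 proves the converse.

\section{Cones of high rank and the linearized flow}
A \emph{signed graph} $G$ on $\{1,\dots,n\}$, $n\ge3$, is a family $s_{ij}\in\{-1,0,1\}$, $i\ne j$. When $s_{ij}\neq0$, there is an arc $j\to i$ with this sign. We always assume that $G$ is strongly connected. Let $\mathcal A_G$ be the set of irreducible matrices with $a_{ij}\in s_{ij}[0,\infty)$ for $i\neq j$, the diagonal being arbitrary.

A $C^1$ vector field $f$ on an open convex set $\Omega\subset\R^n$ is \emph{of type $G$} if $Df(x)\in\mathcal A_G$ for all $x$. Its local flow is denoted by $\Phi_t$. Solutions of the variational equation, and differences of two solutions of $\dot x=f(x)$, satisfy an equation
\begin{equation}\label{lin}
\dot y=A(t)y,\qquad A(t)\in\mathcal A_G\text{ continuous in }t.
\end{equation}

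We call $G$ a \emph{ring} if $s_{ij}s_{ji}\ge0$ for all $i\ne j$ and the vertices can be placed around a circle so that arcs join only neighbours. Each of the $n$ pairs of neighbours then has a sign, taken to be $0$ if the pair has no arc. Let $\Delta$ be the product of these signs. Rings cover \eqref{mcfs} and the systems of \cite{CZ}.

We call $G$ a \emph{symmetric tree} if $s_{ij}=s_{ji}$ and the underlying graph is a tree. The rings with $\Delta=0$ are the symmetric trees that are paths. A \emph{claw} is a symmetric tree consisting of a centre and three leaves; for a claw we put $\Delta=1$. For a ring or a claw, let
\[
I(G)=\{i:\ 1\le i\le n-1,\ (-1)^i=\Delta\}.
\]
The other integers in $[0,n]$ are called \emph{admissible}. Consecutive admissible integers differ by at most $2$. Until the end of Section 3, $G$ is a ring or a claw and $f$ is of type $G$.

For rings the next proposition is known in various forms \cite{MS,FO2,WZ,CZ}. The use of compound matrices follows Schwarz \cite{Sc} and Weiss and Margaliot \cite{WM}.

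\begin{proposition}\label{cones}
There are closed sets $K_r$, indexed by the admissible $r$, increasing with $r$ and invariant under multiplication by real numbers, with $K_0=\{0\}$, $K_n=\R^n$ and the following properties.
\begin{itemize}
\item[(i)] $K_r$ contains an $r$-dimensional subspace and meets some $(n-r)$-dimensional subspace only in $0$.
\item[(ii)] A nonzero solution of \eqref{lin} with $y(s)\in K_r$ satisfies $y(t)\in\Int K_r$ for $t>s$.
\item[(iii)] There is a linear map $\pi:\R^n\to\R^2$ that has no zero in $\Int K_{i+1}\setminus K_{i-1}$ for any $i\in I(G)$.
\end{itemize}
\end{proposition}

\begin{proof}
We use the standard fact that an irreducible linear system with nonnegative off-diagonal coefficients takes nonzero nonnegative vectors to strictly positive ones.

Let $G$ be a ring. After renumbering and changing signs of coordinates, the pairs $\{i,i+1\}$, $i<n$, are positive and $\{n,1\}$ has sign $\Delta$. For $r\geq1$, let $K_r$ consist of the vectors with at most $r-1$ sign changes, zero entries being ignored. Call an $r$-dimensional subspace \emph{nonnegative} (\emph{positive}) if it has a basis whose $r\times r$ minors are all nonnegative (positive). By a theorem of Gantmacher and Krein, every nonnegative subspace lies in $K_r$; see \cite[Theorem 1.1]{Ka}. Conversely, every $v\in K_r$ lies in a nonnegative subspace. Indeed, divide the indices into $r$ consecutive blocks on which $v$ does not change sign. For each block take the restriction of $(|v_i|)_i$ to it, or its indicator vector if this restriction is zero.

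The $r\times r$ minors of $r$ solutions of \eqref{lin} satisfy a linear system indexed by the $r$-element sets. If $J$ arises from $I$ by replacing $j$ with $i$, its $(J,I)$ coefficient is $(-1)^ca_{ij}$, where $c$ counts the elements of $I$ strictly between $i$ and $j$. Its other off-diagonal coefficients vanish. We have $c=0$ for $|i-j|=1$, and $c=r-1$ for $\{i,j\}=\{1,n\}$. Hence these coefficients are nonnegative for admissible $r<n$.

This system is also irreducible. Given $a\in I$ and $b\notin I$, take a directed path from $a$ to $b$ in the graph of $A(t)$. Pushing the elements of $I$ along the path, starting with the one nearest to $b$, turns $I$ into $I\cup\{b\}\setminus\{a\}$.

Thus nonnegative subspaces evolve into positive ones. Positivity is an open condition, so (ii) follows. If $W$ is positive, the Cauchy--Binet formula shows that $W^\perp$ meets each nonnegative subspace only in $0$. This gives (i). For (iii), take $\pi v=(v_1,v_2)$. If $v\notin K_{i-1}$ and $\pi v=0$, a small change of $v_1,v_2$ creates two more sign changes, so $v\notin\Int K_{i+1}$.

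Now let $G$ be a claw with centre $1$. We may assume that all arcs are positive. Let $P$ be the nonnegative orthant and $Q=\{v_1\ge0,\ v_2,v_3,v_4\le0\}$. Equation \eqref{lin} maps $P\setminus\{0\}$ into $\Int P$ in forward time, and $Q\setminus\{0\}$ into $\Int Q$ in backward time. Hence
\[
K_1=P\cup(-P),\qquad K_3=\R^4\setminus(\Int Q\cup-\Int Q)
\]
satisfy (ii). For (i), use the lines through $(1,1,1,1)$ and $(1,-1,-1,-1)$ and their orthogonal complements. For (iii), take $\pi v=(v_2-v_3,v_3-v_4)$, whose kernel lies in $\pm P\cup\pm Q$.
\end{proof}

Put $K^r=\{0\}\cup(\R^n\setminus\Int K_r)$. By (ii), $K_r$ is the closure of its interior for $r>0$. The sets $K^r$ therefore have the same properties with time reversed and $n-r$ in place of $r$.

Let $\Lambda\subset\Omega$ be compact and invariant. For $z\in\Lambda$, define
\[
E_r(z)=\{v: D\Phi_t(z)v\in K_r\ \forall t\in\R\},\qquad
F_r(z)=\{v: D\Phi_t(z)v\in K^r\ \forall t\in\R\}.
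\]
Then $E_r(z)\setminus\{0\}\subset\Int K_r$ and $F_r(z)\cap K_r=\{0\}$. The following exponential separation is a known consequence of strict invariance of cones (see \cite{BG,LW}). We include a proof.

\begin{proposition}\label{split}
$E_r(z)$ and $F_r(z)$ are complementary subspaces of dimensions $r$ and $n-r$, continuous in $z$. There are $M>0$ and $\theta\in(0,1)$ such that
\begin{equation}\label{dom}
\frac{|D\Phi_k(z)v|}{|v|}\le M\theta^k\frac{|D\Phi_k(z)w|}{|w|}
\end{equation}
for all $z\in\Lambda$, $k\in\mathbb N$ and nonzero $v\in F_r(z)$, $w\in K_r$.
\end{proposition}

\begin{proof}
We may assume $0<r<n$. By compactness there is $\kappa\in(0,1)$ such that, for every $L=D\Phi_1(z)$ with $z\in\Lambda$,
\[
\dist(w,K^r)\ge\kappa|w|\quad(w\in LK_r),\qquad
\dist(v,K_r)\ge\kappa|v|\quad(v\in L^{-1}K^r).
\]
Let $v_k,w_k$ be the images under $D\Phi_k(z)$ of the vectors in \eqref{dom}. For $k\ge1$, let $a_k$ be the largest number such that $w_k+bv_k\in K_r$ for $|b|\le a_k$. Then
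\[
\kappa|w_k|/|v_k|\le a_k\le\kappa^{-1}|w_k|/|v_k|.
\]
For $|b|\le a_k$, the vector $w_{k+1}+bv_{k+1}$ lies in some $LK_r$ and has norm at least $\kappa|w_{k+1}|$. So the ball of radius $\kappa^2|w_{k+1}|$ around it lies in $K_r$. Hence $a_{k+1}\ge a_k+\kappa^3a_{k+1}$, which gives \eqref{dom} with $\theta=1-\kappa^3$.

Taking limits of forward and backward images of the subspaces in Proposition \ref{cones}(i), we find subspaces $E\subset E_r(z)$ and $F\subset F_r(z)$ of dimensions $r$ and $n-r$. They are complementary. Suppose $v=w+v'\in F_r(z)$ with $0\ne w\in E$ and $v'\in F$. By \eqref{dom}, the iterates of $v$ and $v'$ are both negligible compared with those of their difference $w$, which is impossible. So $F_r(z)=F$, and time reversal gives $E_r(z)=E$. Continuity follows because the defining conditions are closed.
\end{proof}

\begin{remark}\label{limit}
At an equilibrium $e$, both subspaces are invariant under $Df(e)$. By \eqref{dom}, the eigenvalues on $E_r(e)$ have strictly larger real parts than those on $F_r(e)$.

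Let $z_j\to e$, and let $y_j(t)$ be $f(\Phi_tz_j)$ or $\Phi_tz_j-e$. Suppose $y_j(t)\in K_r\setminus\{0\}$ for all $t$. Then every limit $v$ of $y_j(0)/|y_j(0)|$ lies in $E_r(e)$, because the normalized solutions converge to $e^{tDf(e)}v$. The same holds with $K^r$ and $F_r(e)$.
\end{remark}

\section{Transversality}
Let $\varphi(t)=\Phi_tx$, $t\in\R$, be a nonconstant solution whose orbit has compact closure $\Lambda\subset\Omega$. Write $\alpha$ and $\omega$ for its limit sets. Without hyperbolicity the set of points attracted to $\omega$ need not be a manifold, so we use discs contained in it.

\begin{definition}
A \emph{stable disc} at $x$ is an embedded open $C^1$ disc $D\ni x$ such that $\sup_{y\in D}\dist(\Phi_ty,\omega)\to0$ as $t\to+\infty$. An \emph{unstable disc} is defined in the same way with $\alpha$ and $t\to-\infty$. The orbit is \emph{transverse} if there are a stable disc $D^s$ and an unstable disc $D^u$ at $x$ with $T_xD^s+T_xD^u=\R^n$.
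\end{definition}

The definition does not depend on the point chosen on the orbit. If $\omega$ is a hyperbolic equilibrium or periodic orbit, then a small neighbourhood of $x$ in $W^s(\omega)$ is a stable disc, and the flow carries every stable disc into $W^s_{\rm loc}(\omega)$. For hyperbolic ends we therefore recover the usual notion.

\begin{theorem}\label{main}
Let $G$ be a ring or a claw, let $f$ be of type $G$, and suppose that $\varphi$ is not periodic.
\begin{itemize}
\item[(i)] Suppose that one of $\alpha,\omega$ has more than one point and contains no nonisolated equilibrium of $f$. Then the orbit is transverse. In particular, it is transverse if $\alpha$ or $\omega$ is a periodic orbit.
\item[(ii)] If $\alpha$ and $\omega$ are hyperbolic equilibria, the orbit is nontransverse if and only if they have the same Morse index. This index then belongs to $I(G)$.
\item[(iii)] In every case there are stable and unstable discs at $x$ whose tangent spaces span a subspace of codimension at most one.
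\end{itemize}
\end{theorem}

The proof also covers $n=2$, with the two trivial cones and $\pi$ the identity. We first construct the strong stable and unstable discs. The construction rests on the familiar observation that a bundle dominated by the direction of a bounded flow is contracted.

\begin{lemma}\label{strong}
If $\dot\varphi(t)\in K_r$ for some $t$, there is a stable disc at $x$ with tangent space $F_r(x)$. If $\dot\varphi(t)\in K^r$ for some $t$, there is an unstable disc with tangent space $E_r(x)$.
\end{lemma}

\begin{proof}
By time reversal it suffices to prove the first assertion. We may assume $r<n$ and $f(x)\in K_r$. Fix an integer $N$ with $M\theta^N\le1/4$, and put
\[
x_k=\varphi(kN),\quad L_k=D\Phi_N(x_k),\quad \rho_k=2\|L_k|_{F_r(x_k)}\|,\quad \gamma_k=\rho_0\cdots\rho_{k-1},
\]
with $\gamma_0=1$. The $\rho_k$ are bounded away from $0$ and $\infty$. By \eqref{dom}, $|L_kw|\ge2\rho_k|w|$ for $w\in K_r$. Taking $w=f(x_k)$ gives
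\[
\gamma_k\le2^{-k}|f(x_k)|/|f(x)|\longrightarrow0.
\]
Define a map near $0$ in $\ell^\infty(\mathbb N,\R^n)$ by
\[
\mathcal G(y)_k=y_{k+1}-\gamma_{k+1}^{-1}\bigl(\Phi_N(x_k+\gamma_ky_k)-x_{k+1}\bigr).
\]
It is $C^1$, since $D\Phi_N$ is uniformly continuous near $\Lambda$. Its derivative at $0$ is $y\mapsto(y_{k+1}-\rho_k^{-1}L_ky_k)_k$.

The maps $\rho_k^{-1}L_k$ contract $F_r$ and expand $E_r$ by a factor of at least $2$, and the projections of the splitting are bounded. Hence $D\mathcal G(0)$ is onto, and its kernel consists of the solutions starting in $F_r(x)$. By the implicit function theorem, $y\mapsto x+y_0$ maps a neighbourhood of $0$ in $\mathcal G^{-1}(0)$ onto a $C^1$ disc with tangent space $F_r(x)$. Uniformly for $z$ in this disc, $|\Phi_{kN}z-x_k|=O(\gamma_k)$.
\end{proof}

Next we pass from tangent vectors to chords. For hyperbolic periodic ends this is done in \cite{FO2,WZ}. Continuation in the time lag is used for recurrent orbits in \cite{CZZ}.

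\begin{lemma}\label{chord}
If $\dot\varphi(t)\in K_r$ for all $t$, then $z-z'\in K_r$ for all $z,z'\in\Lambda$. The same holds for $K^r$. Here $\varphi$ may be periodic.
\end{lemma}

\begin{proof}
The cone is closed, symmetric and forward invariant. So it suffices to find, for a dense set of $s>0$, times $t_j\to-\infty$ with $\varphi(t_j+s)-\varphi(t_j)\in K_r$.

Suppose that $\alpha$ contains an equilibrium $e$. Choose $t_j\to-\infty$ with $\varphi(t_j)\to e$ and $\dot\varphi(t_j)/|\dot\varphi(t_j)|\to v$. By Remark \ref{limit},
\[
\frac{\varphi(t_j+s)-\varphi(t_j)}{|\dot\varphi(t_j)|}\longrightarrow\int_0^se^{tDf(e)}v\,dt\in E_r(e).
\]
The limit is a nonconstant analytic function of $s$. Except at isolated values of $s$ it is nonzero, and hence lies in $\Int K_r$.

Suppose that $\alpha$ contains no equilibrium. Then $f\in\Int K_r$ on $\alpha$. If $\alpha$ contains a periodic orbit, let $Z$ be this orbit and $\tau$ its least period. Otherwise let $Z=\alpha$ and $\tau=\infty$. Consider the set of $s\in(0,\tau)$ such that $\Phi_sz-z\in K_r$ for all $z\in Z$. It is relatively closed and contains all small $s$. For such $s$ these vectors are nonzero, so they lie in $\Int K_r$ by invariance of $Z$. Thus the set is also open, and it equals $(0,\tau)$. Now take $\varphi(t_j)\to z\in Z$ and any $s$ that is not a multiple of $\tau$.
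\end{proof}

The main case of the theorem is the following. Let $q+1\in I(G)$ and $r=q+2$. Call the vectors of the open set $\Int K_r\setminus K_q$ \emph{central}. The map $\pi$ does not vanish on them. A nonzero solution of \eqref{lin} that lies in $K_r$ at one time and in $K^q$ at a later time is central in between.

\begin{proposition}\label{central}
Suppose that $\varphi$ is not periodic and that $\dot\varphi(t)$ is central for all $t$. Suppose also that $\omega$ has more than one point and contains no nonisolated equilibrium. Then there is a stable disc at $x$ whose tangent space is complementary to $E_q(x)$.
\end{proposition}

We prepare the proof with three lemmas, all under these hypotheses. By Lemma \ref{chord}, the difference of any two distinct points of $\Lambda$ is central. So $\pi$ maps $\Lambda$ homeomorphically into the plane. Also $f(z)$ is central or zero for $z\in\Lambda$. Since $\omega$ is connected, it contains a point $p$ with $f(p)\ne0$.

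We now apply the classical Poincar\'e--Bendixson construction to the injective curve $\pi\varphi$. Choose a short segment centred at $\pi p$ and transverse to $\pi f(p)$. The curve crosses it only in the direction of $\pi f(p)$, at consecutive times $t_k\uparrow\infty$. By the Jordan curve theorem, the crossing points converge strictly monotonically to $\pi p$. Let $T_k$ be the segment from $\pi\varphi(t_k)$ to $\pi\varphi(t_{k+1})$, and let
\[
J_k=T_k\cup\pi\varphi([t_k,t_{k+1}]).
\]
Let $O_k$ be the component of $\R^2\setminus J_k$ into which $\pi f(p)$ points along $T_k$. As in the planar theory,
\begin{equation}\label{spiral}
\pi\varphi(t)\in O_k\ \ (t>t_{k+1}),\qquad \pi\varphi(t)\notin\overline{O_k}\ \ (t<t_k),
\end{equation}
and $O_{k+1}\subset O_k$, $\overline{O_{k+2}}\subset O_k$. In particular,
\begin{equation}\label{nonrec}
x\notin\alpha\cup\omega.
\end{equation}
The set $O=\bigcap_kO_k$ is closed and contains $\pi\omega$. Put $A_k=\overline{O_k}\setminus O$.

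\begin{lemma}\label{thin}
We have $\sup_{w\in A_k}\dist(w,\pi\omega)\to0$ and $\partial O\subset\pi\omega$.
\end{lemma}

\begin{proof}
Either some $O_k$ is bounded, or $O$ contains the exterior of a disc. So the decreasing sets $A_k$ are eventually bounded. Let $w$ be a limit point of a sequence $w_k\in A_k$. Then $w\in O$, and the segment $[w,w_k]$ meets some $J_m$ with $m\ge k$. The curves $J_m$ accumulate only on $\pi\omega$, so $w\in\pi\omega$. Finally, $\partial O\subset\overline{A_k}$ for every $k$.
\end{proof}

We use the Main Theorem of Bonatti and Crovisier \cite{BC}, which states the following. Let $Z$ be a compact invariant set of a $C^1$ diffeomorphism $g$, with an invariant splitting $F\oplus E$ in which $E$ is uniformly expanded and dominates $F$. Suppose that the strong unstable manifold of each $z\in Z$ meets $Z$ only at $z$. Then $Z$ lies in the interior of a compact $C^1$ submanifold $S$ with boundary, tangent to $F$ along $Z$, such that $S\cap g(S)$ is a neighbourhood of $Z$ in $S$.

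\begin{lemma}\label{manifold}
At every equilibrium $e\in\omega$, the eigenvalues of $Df(e)$ have positive real parts on $E_q(e)$ and negative real parts on $F_r(e)$. Moreover, there are a compact $C^1$ manifold $S\supset\omega$ of dimension $n-q$, with boundary, and an arbitrarily small compact neighbourhood $U$ of $\omega$ in $\R^n$, such that:
\begin{itemize}
\item[(a)] no nonzero chord or tangent vector of $S$ lies in $K_q$;
\item[(b)] $\Phi_1(S\cap U)\subset S$;
\item[(c)] every point whose forward orbit stays in $U$ lies in $S\setminus\partial S$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the invariant plane $V=E_r(e)\cap F_q(e)$. By Remark \ref{limit}, the directions of $z-e$ accumulate only in $V$ as $z\to e$ in $\Lambda$. Suppose that both eigenvalues on $V$ have negative real parts, or that both have positive real parts. In a suitable Euclidean norm, $|\varphi(t)-e|$ then decreases, respectively increases, at an exponential rate whenever it is small. This gives $\omega=\{e\}$, respectively $e\notin\omega$, a contradiction. The spectral gaps of Remark \ref{limit} now give the first assertion.

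If $q=0$, take for $S$ a neighbourhood of $\omega$. Let $q>0$. If $z\in\omega$ and $f(z)\ne0$, then $f(z)\in F_q(z)$, and \eqref{dom} gives
\[
\|D\Phi_{-k}(z)|_{E_q(z)}\|\le M\theta^k|f(\Phi_{-k}z)|/|f(z)|\longrightarrow0.
\]
These norms also tend to zero at the equilibria of $\omega$. By compactness, $E_q$ is uniformly expanded over $\omega$.

If two distinct points lie on one strong unstable manifold, the direction of their difference approaches $E_q$ in backward time, and so lies in $K_q$. This cannot happen for two points of $\omega$, whose difference is central. After cutting off $f$ away from $\Lambda$, we can therefore apply the quoted theorem to $\Phi_1$ and $\omega$. It gives $S$, tangent to $F_q$ along $\omega$.

The nonzero chords of $\omega$ and the nonzero vectors of $F_q$ lie outside the closed cone $K_q$. Hence (a) holds after shrinking $S$. Local invariance gives (b) for small $U$. For a large integer $N$, $D\Phi_N$ expands the quotient bundle $\R^n/F_q$ over $\omega$ by at least $3$. Thus $\dist(\Phi_Ny,S)\ge2\dist(y,S)$ for $y\in U$, if $U$ is small. This gives (c).
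\end{proof}

Fix $U$ so small that the flow exists on it for $|t|\le1$ and $U\setminus\omega$ contains no equilibrium. Define the compact set
\[
X=\{y\in U:\ \Phi_ty-z\in K_r\cap K^q\text{ for all }z\in\omega,\ |t|\le1\}.
\]
For $y\in X$ and $z\in\omega$, the vector $y-z$ is central or zero. By compactness,
\begin{equation}\label{lift}
y_j\in X,\quad z\in\omega,\quad \pi y_j\to\pi z\quad\Longrightarrow\quad y_j\to z.
\end{equation}
Let $X_0$ be the union of the complete orbits in $X$ along which $f\in K_r\cap K^q$. It contains $\omega$.

\begin{lemma}\label{field}
There is a continuous vector field $Y$ on $\R^2$ such that, for large $k$, $Y$ has no zero in $A_k$, and $Y(\pi y)\cdot\pi f(y)>0$ whenever $y\in X_0$ and $\pi y\in A_k$.
\end{lemma}

\begin{proof}
Let $e$ be one of the finitely many equilibria in $\omega$. Let $\Pi$ project onto $E_q(e)\oplus F_r(e)$ along $V=E_r(e)\cap F_q(e)$. By Lemma \ref{manifold}, $\Pi Df(e)$ has kernel $V$, on which $\pi$ is injective. So $y\mapsto(\pi y,\Pi f(y))$ is a local diffeomorphism at $e$.

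Let $\zeta(w)$ be the preimage of $(w,0)$, and put $Y_e(w)=\pi f(\zeta(w))$. Since $f(\zeta(w))\in V$ and $e$ is isolated, $\pi e$ is an isolated zero of $Y_e$. As $y\to e$ in $X_0\setminus\{e\}$, Remark \ref{limit} gives $\Pi f(y)=o(|f(y)|)$ and $|\pi f(y)|\ge c|f(y)|$ for some $c>0$. Hence $y-\zeta(\pi y)=o(|f(y)|)$, and
\[
Y_e(\pi y)=\pi f(y)+o(|\pi f(y)|).
\]
By \eqref{lift}, there are disjoint discs $B_e$ around the points $\pi e$ such that $Y_e(\pi y)\cdot\pi f(y)>0$ for $y\in X_0\setminus\{e\}$ with $\pi y\in B_e$. We take them so small that $Y_e$ vanishes in $B_e$ only at $\pi e$.

Extend $\pi z\mapsto\pi f(z)$ from $\pi\omega$ to a continuous field $Y_0$ on $\R^2$. Choose cutoffs $0\le\chi_e\le1$ supported in $B_e$ and equal to $1$ on smaller open discs $B_e'\ni\pi e$. Put
\[
Y=\sum_e\chi_eY_e+\Bigl(1-\sum_e\chi_e\Bigr)Y_0.
\]
Both assertions hold over the discs $B'_e$. On the compact set of $z\in\omega$ with $\pi z\notin\bigcup B_e'$, we have $Y(\pi z)\cdot\pi f(z)>0$. So both assertions hold elsewhere for large $k$, by continuity, \eqref{lift} and Lemma \ref{thin}.
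\end{proof}

\begin{proof}[Proof of Proposition \ref{central}]
By \eqref{lift} and the three lemmas, we can fix $k$ so large that $A_k$ is bounded, Lemma \ref{field} applies, $\varphi(t)\in S\cap\Int U$ for $t\ge t_k$, and every $y\in X$ satisfies:
\begin{itemize}
\item[(1)] if $\pi y\in A_k$, then $\Phi_ty\in U$ for $0\le t\le1$;
\item[(2)] if $\pi y\in T_m$ with $m\ge k$, then $\pi f(y)$ points strictly to the same side of $T_m$ as $\pi f(p)$.
\end{itemize}
Replace $x$ by a later point of its orbit, so that $t_{k+1}\le-1$.

By \eqref{nonrec}, the compact set $Z=\alpha\cup\varphi((-\infty,-1])\cup\omega$ does not contain $x$. Choose a small closed disc $B$ around $x$ in $S$, contained in $U$, such that for all $y\in B$ and $z\in Z$,
\[
\pi y\in O_k\setminus O,\qquad f(y)\in K_r,\qquad \Phi_{-1}y-\Phi_{-1}z\text{ is central}.
\]
For $y\in B$ and $t\ge0$, as long as the solution exists, we then have
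\begin{equation}\label{upper}
\Phi_ty-z\in\Int K_r\setminus\{0\}\qquad\text{for }z\in\omega\cup\varphi((-\infty,t-1]).
\end{equation}
We show that $\omega$ attracts $B$ uniformly.

\emph{Step 1: trapping.} Let $y\in B$, and suppose that $\Phi_ty\in U$ for $0\le t\le j$, where $j\ge0$ is an integer. By Lemma \ref{manifold}(b), $\Phi_{j+1}y\in S$. Part (a) and the forward invariance of $K_q$ give
\begin{equation}\label{lower}
\Phi_ty-z\notin K_q\setminus\{0\}\qquad\text{for }-1\le t\le j+1,\quad z\in\omega\cup\varphi([t_k,\infty)).
\end{equation}
Together with the choice of $B$, this shows that $\Phi_ty\in X$ for $0\le t\le j$.

By \eqref{upper} and \eqref{lower}, during this time $\pi\Phi_ty$ avoids both $\pi\omega\supset\partial O$ and $\pi\varphi([t_k,t_{k+1}])$. By (2), it cannot leave $O_k$ through $T_k$. So it stays in $O_k\setminus O$, and (1) shows that $\Phi_ty\in U$ up to time $j+1$. By induction,
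\[
\Phi_ty\in X,\qquad \pi\Phi_ty\in O_k\setminus O\qquad(t\ge0).
\]
The same argument applies to $J_m$ for $m\ge k$. If $\pi\Phi_ty\in O_m$ at some time $t\ge\tau_m:=\max(0,t_{m+1}+1)$, then this holds at all later times.

\emph{Step 2: such a time exists.} Suppose that it does not, for some $y\in B$ and $m\ge k$. Then the limit set $\omega(y)$ lies in $X$ and projects into $\overline{O_k}\setminus O_m$. It is disjoint from $\omega$, so it contains no equilibrium. On $\omega(y)$ we have $f\in K_r$ by the choice of $B$, and $f\notin K_q$ by Lemma \ref{manifold}(a),(c). Hence $f$ is central on $\omega(y)$.

A minimal subset $\Gamma$ of $\omega(y)$ is a periodic orbit, since otherwise its points would contradict \eqref{nonrec}, applied to their own orbits. We have $\Gamma\subset X_0$. By Lemma \ref{chord}, $\pi\Gamma$ is a regular $C^1$ Jordan curve.

Passing to the limit in \eqref{upper}, we see that all differences between points of $\Gamma$ and of $\Lambda$ lie in $K_r$. By invariance and Lemma \ref{manifold}(a), the differences between points of $\Gamma$ and of $\omega\cup\varphi([t_k,\infty))$ are central. So $\pi\Gamma$ avoids the projection of the latter set. It also avoids $T_k$, because by (2) it could cross $J_k$ only into $O_k$.

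The connected set $\pi\omega\cup\pi\varphi([t_k,\infty))\cup T_k$ thus lies in one component of $\R^2\setminus\pi\Gamma$. The other component meets neither $J_k$ nor $\partial O$, and its boundary lies in $O_k\setminus O$. It is therefore contained in $A_k$, and it is the bounded component. By Lemma \ref{field} and the theorem of turning tangents, $Y$ has index $1$ along $\pi\Gamma$. So $Y$ has a zero in $A_k$, a contradiction.

\emph{Step 3: conclusion.} Fix $m\geq k$. The sets $\{y\in B:\pi\Phi_ty\in O_m\}$, $t\ge\tau_m$, are open in $B$, increase with $t$, and cover $B$. Hence $\Phi_tB\subset X\cap\pi^{-1}(A_m)$ for large $t$. By Lemma \ref{thin} and \eqref{lift}, the interior of $B$ is a stable disc. Its tangent space has dimension $n-q$ and meets $K_q\supset E_q(x)$ only in $0$. Transporting the disc back to the original point completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
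Let $r$ be the least admissible integer such that $\dot\varphi(t)\in K_r$ for some $t$, and let $q$ be the preceding admissible integer. If $\dot\varphi(t)\notin K_r$ for some $t$, Lemma \ref{strong} gives discs with tangent spaces $E_r(x)$ and $F_r(x)$. The orbit is then transverse.

Otherwise $f(x)\in E_r(x)\cap F_q(x)$. Apply Lemma \ref{strong} and thicken the discs along the flow. We obtain unstable and stable discs with tangent spaces
\begin{equation}\label{tangents}
E_q(x)\oplus\R f(x)\qquad\text{and}\qquad\R f(x)\oplus F_r(x).
\end{equation}
Their sum has codimension $r-q-1\le1$, which proves (iii). It remains to treat $r=q+2$. In this case $\dot\varphi(t)$ is central for all $t$. Part (i) follows from Proposition \ref{central}, after reversing time if necessary.

For (ii), let $i^-$ and $i^+$ be the indices of $\alpha=\{e^-\}$ and $\omega=\{e^+\}$. By \eqref{tangents}, $i^-\ge q+1\ge i^+$. If $i^+\le q$, the stable eigenspace of $e^+$ contains $F_q(e^+)$. For large $t$, the space $T_{\varphi(t)}W^s(e^+)$ then contains a complement of $E_q(\varphi(t))$, and the orbit is transverse. By time reversal, the same holds if $i^-\ge r$. So nontransversality forces $i^-=i^+=q+1\in I(G)$. Conversely, if $i^-=i^+$, the two tangent spaces have dimensions adding up to $n$ and both contain $f(x)$. They cannot span $\R^n$.
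\end{proof}

\section{Failure of transversality}
In this section $G$ is an arbitrary strongly connected signed graph with $n\ge3$ vertices.

\begin{theorem}\label{converse}
In each of the following cases there is a smooth vector field on $\R^n$, with $\operatorname{sgn}\partial f_i/\partial x_j=s_{ij}$ everywhere for $i\ne j$, that has a nontransverse orbit of the stated kind.
\begin{itemize}
\item[(i)] $G$ is neither a ring nor a symmetric tree. The orbit connects two hyperbolic periodic orbits.
\item[(ii)] $G$ is a symmetric tree other than a path or a claw. The orbit goes from a hyperbolic equilibrium of index $3$ to one of index $2$.
\item[(iii)] $G$ is a ring or a claw, and $i\in I(G)$. The orbit connects two hyperbolic equilibria of index $i$.
\end{itemize}
\end{theorem}

Part (iii) shows that every exception allowed by Theorem \ref{main}(ii) occurs. The other parts, together with Theorem \ref{main}, give the classification.

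\begin{corollary}\label{class}
Statements {\rm(T1)} and {\rm(T2)} hold for all vector fields of type $G$ if and only if $G$ is a ring or a claw. If $G$ is not a symmetric tree, then {\rm(T1)} holds for all vector fields of type $G$ if and only if $G$ is a ring.
\end{corollary}

The proof needs three lemmas. Let $F(\cdot,\mu)$ be a smooth family of vector fields on $\R^d$, with $\mu$ in a closed ball. We say that it has a \emph{persistent tangency} if there is a ball $B\subset\R^d$ with the following property. Every family sufficiently $C^3$-close to $F$ over $B$ has, for some $\mu$, a nontransverse connection between two hyperbolic equilibria or periodic orbits, with closure inside $B$. The kinds of the two ends and their unstable dimensions are required to be fixed.

Let $H$ be a set of $d$ vertices of $G$. For some ordered pairs of distinct vertices $j,i\in H$, choose a directed path from $j$ to $i$. The interiors of these paths must be disjoint from $H$ and from one another. Give each interior vertex $k$ a label $\kappa_k=\pm1$, and let $m$ be the number of negative labels. Let $\sigma_{ij}$ be the product of the arc signs and labels on the path from $j$ to $i$, and put $\sigma_{ij}=0$ if no path was chosen.

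\begin{lemma}\label{embed}
Suppose that a family $F$ on $\R^H$ has a persistent tangency and satisfies $\partial F_i/\partial y_j\in\sigma_{ij}[0,\infty)$ for $i\ne j$. Then some smooth field on $\R^n$ with $\operatorname{sgn}\partial f_i/\partial x_j=s_{ij}$ has a nontransverse connection of the same kind, with both unstable dimensions increased by $m$.
\end{lemma}

\begin{proof}
For each chosen path from $j$ to $i$, let $l$ be the vertex preceding $i$, and replace the argument $y_j$ of $F_i$ by $\sigma_{ij}s_{il}x_l$. Replace $y_i$ by $x_i$, and call the result $\tilde F_i$. Write $k^-$ for the predecessor of an interior vertex $k$, and put $h_i=\sum_{j\ne i}s_{ij}x_j$. Consider
\begin{align*}
\dot x_i&=\tilde F_i(x,\mu)+\varepsilon h_i(x)&&(i\in H),\\
\varepsilon\dot x_k&=s_{kk^-}x_{k^-}-\kappa_kx_k+\varepsilon h_k(x)&&(k\text{ interior}),\\
\varepsilon\dot x_k&=-x_k+\varepsilon h_k(x)&&(\text{all other }k).
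\end{align*}
For $\varepsilon>0$ this system has exactly the signs $s_{ij}$.

At $\varepsilon=0$, the fast equations define a linear graph over $\R^H$ on which the reduced field is $F$. The fast Jacobian is triangular in a suitable order. It has $m$ eigenvalues equal to $1$ and the rest equal to $-1$. We apply Fenichel's theorem \cite[Theorem 9.1]{Fe}, treating $\mu$ as a slow variable. For small $\varepsilon$, it gives a locally invariant graph over any prescribed ball, whose induced family converges to $F$ in $C^3$. This graph is normally hyperbolic, with $m$ unstable and $n-d-m$ stable normal directions.

For some $\mu$, the graph contains a connection that is nontransverse within it. Let $a,b$ be the dimensions of the unstable and stable manifolds within the graph. Their tangent spaces intersect in dimension greater than $a+b-d$. In $\R^n$ the ends remain hyperbolic, and these manifolds are contained in the full ones, whose dimensions are $a+m$ and $b+n-d-m$. A transverse intersection would still have dimension $a+b-d$. So the connection is nontransverse in $\R^n$.
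\end{proof}

In the first of the next two models, a drifting input turns a stable cycle into an unstable one. Alkhayuon and Ashwin \cite{AA} studied tangencies of this sort in rate-induced tipping. Here they must be made compatible with the sign conditions.

\begin{lemma}\label{models}
There are families with persistent tangencies
\begin{itemize}
\item[(a)] between periodic orbits in $\R^3$, with positive arcs $x\to y$ and $z\to x$, a negative arc $y\to x$, and no other arcs;
\item[(b)] between saddles in $\R^2$, with a positive arc $x\to y$ and a negative arc $y\to x$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, compactly supported and equal to $1$ on $[0,2]$.

(a) Let $\beta\ge0$ be smooth, supported in $(0,2)$, with $\beta(1)=1$. Put $X=x-(1-z^2)/2$, $Y=y-z$ and $R=X^2+Y^2$. For $|\mu|\le1/2$, let
\[
g=X\chi(R)\bigl[\beta(-z)(1-\mu-R)-\beta(z)(1+\mu-R)\bigr],
\]
and consider
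\[
\dot x=-y+\tfrac12(z+z^3)+\delta g,\qquad \dot y=x,\qquad \dot z=\tfrac12(1-z^2).
\]
Since $g$ has compact support, the signs are correct for small $\delta>0$. In the new coordinates,
\[
\dot X=-Y+\delta g,\qquad \dot Y=X,\qquad \dot R=2\delta Xg.
\]
Thus $\Gamma^\pm=\{z=\pm1,\ R=1\pm\mu\}$ are hyperbolic periodic orbits. The orbit $\Gamma^-$ is unstable in $z$ and stable in $R$, and the reverse holds for $\Gamma^+$. The surfaces $W^u(\Gamma^-)$ and $W^s(\Gamma^+)$ contain, respectively, the cylinders
\[
\{R=1-\mu,\ -1\le z\le0\},\qquad\{R=1+\mu,\ 0\le z\le1\}.
\]
For a nearby family, the traces of these cylinders on $z=0$ persist as $C^1$ curves $R=R^u(\vartheta,\mu)$ and $R=R^s(\vartheta,\mu)$, where $\vartheta$ is the polar angle. The continuous function $\min_\vartheta(R^u-R^s)$ is close to $-2\mu$, so it vanishes for some $\mu$. At a minimum point the two curves are tangent, and hence so are the two surfaces.

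(b) Put $u=(x+y)/2$ and $v=(x-y)/2$, and consider
\[
\dot u=v+\delta\chi(u^2+v^2)(1-u^2),\qquad \dot v=\delta\chi(u^2+v^2)(uv+\mu).
\]
We have $\partial\dot x/\partial y=-\frac12+O(\delta)$ and $\partial\dot y/\partial x=\frac12+O(\delta)$. At $\mu=0$, a segment of $v=0$ connects the saddles $(u,v)=(\mp1,0)$. The derivative in $\mu$ of the separation of the two separatrices on $u=0$ is
\[
\delta\int_\R\exp\Bigl(-\delta\int_0^tu(s)\,ds\Bigr)dt>0.
\]
So the separation changes sign on a small parameter interval. It does so for every nearby family as well.
\end{proof}

\begin{lemma}\label{tree}
Consider the positive arcs $z\to u$, $u\to x_1$ and $u\to x_2$. They support a persistent tangency between equilibria of index $2$. After adding a vertex $w$ and either of the positive arcs $w\to u$, $w\to z$, they support a persistent tangency from an equilibrium of index $3$ to one of index $2$.
\end{lemma}

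\begin{proof}
We begin with five vertices. According to the added arc, use one of the following systems and solutions:
\begin{align*}
\text{(A)}\quad&\dot w=2(w^2-1),\ \ \dot z=z^2-1,\ \ v=z+w;&&w=-\tanh2t,\ z=-\tanh t,\\
\text{(B)}\quad&\dot w=w^2-1,\ \ \dot z=z^2-1+w-z,\ \ v=z;&&w=z=-\tanh t.
\end{align*}
In both cases $\dot v<0$, $v(0)=0$ and $v(\mp\infty)=\pm v_0$ with $0<v_0\le2$. Let
\[
\dot u=4-u^2+v,\qquad u(0)=2.
\]
Since $\dot u(0)=0$ and $\ddot u=-2u\dot u+\dot v$, the sign of $\dot u$ is opposite to that of $t$. It follows that $u$ is bounded, with limits $u_-=-\sqrt{4+v_0}$ and $u_+=\sqrt{4-v_0}$. Both are smaller than $u(0)$. The orbit $(w,z,u)$ goes from a hyperbolic source to a hyperbolic sink.

For large $c>0$, a test function supported near $0$ shows that $-d^2/dt^2-cu(t)$ has spectrum below its essential spectrum $[-cu_+,\infty)$. Let $-k$ be its lowest eigenvalue, and let $\eta>0$ be the eigenfunction with $\eta(0)=1$. The function $x=-\dot\eta/\eta$ satisfies
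\[
\dot x=x^2-k+cu,\qquad x(\pm\infty)=\pm\sqrt{k-cu_\pm}.
\]
Moreover, $\frac{d}{dt}(\eta^2\dot x)=c\eta^2\dot u$, and $\eta^2\dot x\to0$ at both ends. So $\dot x>0$, and $u(t)=U(x(t))$ for a smooth function $U$ on the range of $x$.

Complete the system by
\[
\dot x_1=x_1^2-k+cu,\qquad
\dot x_2=x_2^2-k+cu+\mu_1+\mu_2\beta(x_2)\bigl(u-U(x_2)\bigr).
\]
Here $\beta$ is a smooth function with compact support in the range of $x$, to be chosen below. The signs are correct for small $\mu$. At $\mu=0$, the solution $x_1=x_2=x(t)$ goes from an equilibrium $e^-$ of index $3$ to an equilibrium $e^+$ of index $2$.

Along this orbit, $W^u(e^-)$ and $W^s(e^+)$ are graphs over $(w,z,u)$. In the section $w=0$, let $d_j(\xi,\mu)$ be the difference of their $x_j$-coordinates, where $\xi=(u-2,z)$. Then $d_1=d(\xi)$ is independent of $\mu$, and $d_2(\xi,0)=d(\xi)$, $d(0)=0$. At $(\xi,\mu)=0$, variation of constants gives
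\[
Dd\,\hat\xi=c\int_\R\eta^2\hat u\,dt,\qquad \partial_{\mu_1}d_2=\int_\R\eta^2\,dt>0.
\]
Hats denote the variations produced by $\hat\xi$. For $\hat\xi=(1,0)$ we have $\hat u>0$. So there are linear coordinates $(a,b)$ for $\xi$ with $\partial_ad(0)\ne0$ and $\partial_bd(0)=0$.

Take $\hat\xi$ in the $b$-direction. The variations of $x$ along the two manifolds agree at $t=0$, and so form one solution of $\dot{\hat x}=2x\hat x+c\hat u$. We claim that $\nu=\hat u-U'(x)\hat x$ does not vanish identically. If it did, $\hat x$ and $\dot x$ would solve the same scalar linear equation. Then $\hat x=\lambda\dot x$, $\hat u=\lambda\dot u$ and $\hat v=\lambda\dot v$ for some $\lambda$, while $\hat w\equiv0$. In case (A), $\hat z$ is a multiple of $\dot z$, and $\dot z,\dot w$ are linearly independent, so $\lambda=0$. In case (B), the $z$-equation gives $\hat w=\lambda\dot w$, so again $\lambda=0$. In both cases $\hat\xi=0$, a contradiction.

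Since $x$ is strictly increasing, we can choose $\beta$ with $\int\eta^2\beta(x)\nu\,dt\ne0$. At $\mu=0$,
\[
\partial_{\mu_2}d_2=\int_\R\exp\Bigl(-2\int_0^tx_2\,ds\Bigr)\beta(x_2)\bigl(u-U(x_2)\bigr)dt,
\]
where we follow $W^u(e^-)$ for $t<0$ and $W^s(e^+)$ for $t>0$. For $\xi$ near $0$, the integrand is supported in a fixed bounded interval. Its last factor vanishes at $\xi=0$. Hence, at the origin,
\[
\partial_{\mu_2}d_2=0,\qquad \partial_b\partial_{\mu_2}d_2=\int_\R\eta^2\beta(x)\nu\,dt\ne0.
\]
It follows that the map
\[
(a,\mu_1,\mu_2)\longmapsto\bigl(d_1,\ d_2-d_1,\ \partial_ad_1\,\partial_bd_2-\partial_bd_1\,\partial_ad_2\bigr)\big|_{b=0}
\]
vanishes at the origin and has there a triangular derivative with nonzero diagonal. A $C^3$-small perturbation of the family changes $(d_1,d_2)$ by a $C^2$-small amount, so this zero persists. Every such zero is a nontransverse connection.

For four vertices, omit $w$, take $\dot z=z^2-1$ and $v=z$, and set $\mu_2=0$. In the section $z=0$, with $\xi=u-2$, the same computation shows that $(\xi,\mu_1)\mapsto(d_1,d_2-d_1)$ has a nondegenerate zero. It gives a connection between two equilibria of index $2$, which is necessarily nontransverse.
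\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
(i) We first find a directed cycle $C$ that omits a vertex and either has length at least $3$ or is a negative $2$-cycle. If $G$ has a negative $2$-cycle, take it. Otherwise $G$ has a directed cycle of length at least $3$. Indeed, every arc lies on a directed cycle, so $G$ would be a symmetric tree if all such cycles had length $2$. Suppose that the cycle found contains every vertex. Since $G$ is not a ring, some arc joins two nonconsecutive vertices of it. This arc closes a directed cycle of length between $3$ and $n-1$.

By strong connectivity, an arc $z\to x$ enters $C$ from outside. Let $y$ follow $x$ on $C$, and take $H=\{x,y,z\}$. As paths, use the arcs $z\to x$ and $x\to y$, and the rest of $C$ from $y$ to $x$. Choose labels so that $\sigma_{xy}\sigma_{yx}=-1$; for a negative $2$-cycle this already holds. After changing signs of coordinates in Lemma \ref{models}(a), we can apply Lemma \ref{embed}.

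(ii) We may assume that all arcs are positive. Choose a vertex $u$ and three of its neighbours. As $G$ is not a claw, a fifth vertex $w$ is adjacent to one of these four. Name the neighbours $z,x_1,x_2$ so that $w$ is adjacent to $u$ or $z$. Now apply Lemmas \ref{tree} and \ref{embed}, with $m=0$.

(iii) For a claw, use the four-vertex case of Lemma \ref{tree} and Lemma \ref{embed}. Let $G$ be a ring, so that $\Delta=(-1)^i$. Then $G$ has a directed cycle through all its vertices. Otherwise some arcs $j\to j+1$ and $l+1\to l$ are missing, with $j\ne l$ because $\Delta\ne0$. No arc would then leave the cyclic interval $\{l+1,\dots,j\}$.

Let $H$ consist of two consecutive vertices of this cycle, and give negative labels to exactly $m=i-1$ of the other $n-2$ vertices. The product of the two path signs is $(-1)^m\Delta=-1$. Lemmas \ref{models}(b) and \ref{embed} give a connection between equilibria of index $1+m=i$.
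\end{proof}

\begin{remark}
In (ii), equilibria cannot always be replaced by periodic orbits, because a symmetric star has none. To see this, make all arcs positive and let $p$ be a periodic solution. Choose $t_0$ at which the coordinate of the centre is maximal. Each leaf takes its value $p_j(t_0)$ at some time with nonnegative derivative, so $\dot p_j(t_0)\ge0$ by monotonicity. Thus $\dot p(t_0)\ge0$. This inequality persists for $t\ge t_0$, and so $p$ is constant.
\end{remark}

\end{document}
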